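\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem R}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bP}{\mathbf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Rates of convergence of bistable solutions for hyperbolic gradient systems in one unbounded spatial dimension}
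\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Risler proved that, under generic hypotheses on a coercive potential $V$, every bistable solution of
\[
\alpha u_{tt}+u_t=-\nabla V(u)+u_{xx}
\]
on the line approaches a pattern of travelling fronts and stationary solutions, and he asked at what rate. We show that his hypotheses alone confine the stationary part of the pattern to an interval of logarithmic length, with an optimal constant, but allow arbitrarily slow convergence. We then assume that the profiles are nondegenerate or that $V$ is analytic, and that neighbouring profiles of equal speed have non-orthogonal tails. In that case the convergence is exponential or algebraic, with an exponent determined by the pattern, and each position has an expansion $\sigma t+\beta\log t+\mathrm{const}+o(1)$ with explicit $\beta$. For generic potentials, and for scalar equations, the rate is exponential when all speeds differ and $1/t$ otherwise.
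\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the speed at which solutions of the damped hyperbolic system
\begin{equation}\label{syst}
\alpha u_{tt}+u_t=-\nabla V(u)+u_{xx}
\end{equation}
reach their asymptotic regime. Here $x\in\R$, $t\ge0$, $u(x,t)\in\R^d$, $\alpha>0$, and $V:\R^d\to\R$ is a coercive potential.

Building on his work on the parabolic case \cite{R2}, which goes back to Fife and McLeod \cite{FM}, Risler \cite{R} described the solutions that are close to nondegenerate minimum points of $V$ at both ends of the line. Under generic hypotheses, each of them approaches a superposition of finitely many travelling fronts and stationary solutions. The proof uses compactness. It gives an error $o(1)$ and locates each item up to $o(t)$. Whether the convergence can be quantified is one of the questions left open in \cite{R}. Our aim is to answer it. In outline:
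\begin{itemize}
\item Under the hypotheses of \cite{R} alone, the $o(t)$ bound on the stationary items improves to an optimal logarithmic bound (Theorem~\ref{thm:conf}).
\item Under two further hypotheses, which are generic and always hold when $d=1$, the error has an explicit rate and all positions are determined up to $o(1)$ (Theorem~\ref{thm:rate}). Several nongeneric situations are covered as well: wells of equal depth, travelling fronts of equal speed, and degenerate profiles of analytic potentials.
\item Some further hypothesis is necessary. Those of \cite{R} are compatible with arbitrarily slow convergence, even for smooth $V$ (Theorem~\ref{thm:slow}).
\end{itemize}

The closest earlier results concern scalar equations. Gallay and Joly \cite{GJ} proved exponential convergence to a single bistable front of \eqref{syst}. C\^ote, Martel and Yuan \cite{CMY} treated the damped focusing Klein--Gordon equation, where all items are standing copies of one nondegenerate soliton, up to sign. They obtained the alternative between exponential convergence and a $1/t$ bound with logarithmic positions, and Theorem~\ref{thm:rate} is modelled on their statement. The differential system for the positions in that case was studied in \cite{MZ,CZ}. Interaction laws between distant fronts and pulses are classical \cite{CP,Ei,FLM}; see \cite{W} for pulses with different speeds. Their relevance to the present patterns was pointed out by Joly and Risler \cite{JR}.

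Several tools are borrowed. Localized energy identities were used to bound the motion of fronts by Bethuel, Orlandi and Smets \cite{BOS}. Deducing an estimate from a Liouville theorem by compactness is in the spirit of Martel and Merle \cite{MM}. Our Lorentz change of variables is a time-dependent version of the reduction to a self-adjoint operator in \cite[Section~9]{GJ}. Degenerate profiles are handled by the method of \L ojasiewicz and Simon \cite{L,S,HJ}.

\section{Assumptions, notation, and statement of the results}

\subsection{Phase space and bistable solutions}

Throughout, $V$ is at least of class $C^2$ and satisfies
\begin{equation}\tag{H$_{\rm coerc}$}\label{coerc}
\liminf_{|u|\to\infty}\ |u|^{-2}\,u\cdot\nabla V(u)>0 .
\end{equation}
We write $U=(u,u_t)$ and work in the uniformly local space $X=H^1_{\rm ul}\times L^2_{\rm ul}$, with norm $\norm\cdot$. Solutions are global and bounded in $X$ \cite{GJ,R}. Let $\cM$ be the set of critical points of $V$ with positive definite Hessian. A solution is \emph{bistable} if, for some $m_\pm\in\cM$, the quantities $\limsup_{x\to\pm\infty}|u(x,t)-m_\pm|$ tend to $0$ as $t\to+\infty$.

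\subsection{Profiles, chains, asymptotic patterns}

A \emph{profile} of speed $c\in\R$ is a nonconstant solution of
\begin{equation}\label{profile}
\cF_c(\phi):=\phi''+c\phi'-\nabla V(\phi)=0
\end{equation}
with limits in $\cM$ at $\pm\infty$. Put
\[
\gamma=\sqrt{1+\alpha c^2},\qquad \sigma=c/\gamma,\qquad
\ip vw_c=\int_\R e^{c\xi}\,v\cdot w\,d\xi,\qquad M=\ip{\phi'}{\phi'}_c .
\]
Then $\phi(\gamma(x-\sigma t))$ solves \eqref{syst}. When $c=0$, the number $M$ is the energy of $\phi$.

\begin{definition}[chain, asymptotic pattern]
A \emph{chain} consists of points $m_0,\dots,m_q$ of $\cM$, with $q\ge0$, and of profiles $\phi_i$ going from $m_{i-1}$ to $m_i$, with speeds $c_1\le\dots\le c_q$. For $y\in\R^q$, put $\xi_i=\gamma_i(x-y_i)$, call $g_i=y_{i+1}-y_i$ the \emph{gaps}, and set
\[
P_y=m_0+\sum_{i=1}^q\bigl(\phi_i(\xi_i)-m_{i-1}\bigr),\qquad
\bP_y=\Bigl(P_y\,,\,-\sum_{i=1}^qc_i\phi_i'(\xi_i)\Bigr).
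\]
An \emph{asymptotic pattern} is a function $P_{\mathbf x(t)}$, where $\mathbf x=(x_1,\dots,x_q)$ is $C^1$, $x_i'\to\sigma_i$, and all gaps tend to $+\infty$.
\end{definition}

These are the bistable asymptotic patterns of \cite{R}, with the items of the three terraces numbered from left to right.

\subsection{Generic hypotheses and the convergence theorem}

As in \cite{R}, (G) denotes the following five hypotheses.
\begin{itemize}
\item[(G1)] If $c>0$, every bounded nonconstant solution of \eqref{profile} that tends to a point of $\cM$ at $+\infty$ is a profile.
\item[(G2)] For each $m\in\cM$, the positive speeds of the profiles ending at $m$ form a set with empty interior.
\item[(G3)] For each $m\in\cM$ and each $c$, the profiles of speed $c$ ending at $m$ form a totally disconnected set, once translations are fixed by the last crossing of a small sphere around $m$. (This crossing is transverse.)
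\item[(G4)] $V$ has finitely many critical values.
\item[(G5)] A critical point at the same level as a point of $\cM$ belongs to $\cM$.
\end{itemize}

\begin{known}[Risler \cite{R}]
Assume \eqref{coerc} and \textup{(G)}. For every bistable solution there is an asymptotic pattern such that $\norm{u(t)-P_{\mathbf x(t)}}_{L^\infty}\to0$. Normalize $V$ to vanish at the points $m_i$ lying between the items of negative speed and those of positive speed. Then, for small $\eps>0$,
\begin{equation}\label{residual}
\int_{-\eps t}^{\eps t}\Bigl(\frac\alpha2|u_t|^2+\frac12|u_x|^2+V(u)\Bigr)dx\to\sum_{c_i=0}M_i,
\end{equation}
and $\cD(t)=\int_{-\eps t}^{\eps t}|u_t|^2dx$ is integrable on $[0,+\infty)$.
\end{known}

This gathers Theorem~1 of \cite{R}, the proposition that follows it, and the lemma of its Section~5 on the integrability of the dissipation.

\subsection{Order of a profile and resonant junctions}

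\begin{definition}[order]
Let $\cN$ be the kernel in $H^2$ of $L=\partial_\xi^2+c\partial_\xi-D^2V(\phi)$. The profile $\phi$ is \emph{nondegenerate} if $\cN=\R\phi'$. It has \emph{order at most} $k\ge1$ if there is $C$ such that, whenever $\psi-\phi$ is small in $H^2$,
\begin{equation}\label{order}
\inf_{a\in\R}\norm{\psi-\phi(\cdot-a)}_{H^2}^k\le C\norm{\cF_c(\psi)}_{L^2}.
\end{equation}
\end{definition}

Order $1$ is equivalent to nondegeneracy. If $V$ is analytic and (G3) holds, every profile has finite order (Lemma~\ref{lem:LS}).

Consider a chain, and let $\mu_i$ be the least eigenvalue of $D^2V(m_i)$. A \emph{group} is a maximal set of indices sharing the same speed. The junction $i\in\{1,\dots,q-1\}$ is \emph{resonant} if $c_i=c_{i+1}$. In that case, writing $c$ and $\gamma$ for the common values, put
\[
\omega_i=\sqrt{\mu_i+c^2/4},\qquad \lambda_i=\gamma\,(\omega_i-|c|/2).
\]
Define $\beta\in\R^q$ by $\beta_{i+1}-\beta_i=1/\lambda_i$ at resonant junctions, together with one normalization in each group, given in the following table. The table also defines a positive number $z_i^*$ for each resonant junction.
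\begin{equation}\label{beta}
\begin{array}{lll}
c>0:&\beta_i=0\text{ for the last index of the group},&z_i^*=-M_i\beta_i;\\[2pt]
c<0:&\beta_i=0\text{ for the first index of the group},&z_i^*=M_{i+1}\beta_{i+1};\\[2pt]
c=0:&\sum_{c_j=0}M_j\beta_j=0,&z_i^*=\sum_{j>i,\ c_j=0}M_j\beta_j .
\end{array}
\end{equation}
If $V$ is $C^3$, the two \emph{tails} at a resonant junction are the (possibly zero) vectors
\[
a_i=\lim_{\xi\to+\infty}e^{(\omega_i+c/2)\xi}\bigl(\phi_i(\xi)-m_i\bigr),\qquad
b_i=\lim_{\xi\to-\infty}e^{-(\omega_i-c/2)\xi}\bigl(\phi_{i+1}(\xi)-m_i\bigr).
\]
Put $\kappa_i=-\gamma^{-3}\omega_i(2\omega_i+|c|)\,a_i\cdot b_i$. The junction is \emph{neutral} if $\kappa_i=0$ and \emph{repulsive} if $\kappa_i>0$.

\subsection{Main results}

\begin{theorem}[logarithmic confinement]\label{thm:conf}
Under the hypotheses of Theorem~R, let $i_-$ and $i_+$ be the first and the last index of speed zero, if there are any. Then
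\[
\beta_{i_-}\le\liminf_{t\to+\infty}\frac{x_{i_-}(t)}{\log t},\qquad
\limsup_{t\to+\infty}\frac{x_{i_+}(t)}{\log t}\le\beta_{i_+}.
\]
In particular $x_{i_+}-x_{i_-}\le\bigl(\sum_{i_-\le i<i_+}\mu_i^{-1/2}+o(1)\bigr)\log t$.
\end{theorem}

\begin{theorem}[rate of convergence and positions]\label{thm:rate}
Let $V\in C^3$ satisfy \eqref{coerc} and \textup{(G)}, and let $u$ be a bistable solution. Assume that the chain given by Theorem~R satisfies:
\begin{itemize}
\item[\rm(H1)] its profiles are nondegenerate, or $V$ is real analytic;
\item[\rm(H2)] none of its resonant junctions is neutral.
\end{itemize}
Let $k\ge1$ bound the orders of its profiles. Then there exist $\nu,\theta>0$, $\bar y\in\R^q$, and a $C^1$ function $y$ with $y-\mathbf x\to0$ and $y'\to\sigma$, such that the following hold as $t\to+\infty$.
\begin{enumerate}
\item The error satisfies
\[
\norm{U(t)-\bP_{y(t)}}=
\begin{cases}
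O(e^{-\nu t})&\text{if no junction is resonant and }k=1,\\
O(t^{-1/(k-1)})&\text{if no junction is resonant and }k>1,\\
O(t^{-1/k})&\text{if some junction is resonant.}
\end{cases}
\]
\item The positions satisfy
\[
y_i(t)=\sigma_it+\beta_i\log t+\bar y_i+O(t^{-\theta}),
\]
and the remainder is $O(e^{-\nu t})$ in the first case above. Every resonant junction is repulsive, and $\bar y_{i+1}-\bar y_i=\lambda_i^{-1}\log(\kappa_i/z_i^*)$ there.
\item If $k=1$ and some junction is resonant, the rate is optimal: every asymptotic pattern $P_{\tilde{\mathbf x}(t)}$ built on the chain satisfies
\[
\liminf_{t\to+\infty}\ t\,\norm{u(t)-P_{\tilde{\mathbf x}(t)}}_{L^\infty}>0 .
\]
If no resonant junction has speed zero, this last assertion excludes at most one value of $\alpha$, determined by the chain.
\end{enumerate}
\end{theorem}

\begin{corollary}[scalar and generic potentials]\label{cor}
The conclusions of Theorem~\ref{thm:rate} hold with $k=1$ for every bistable solution in each of the following cases:
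\begin{enumerate}
\item $d=1$, and $V\in C^3$ satisfies \eqref{coerc} and \textup{(G)};
\item $d\ge1$, and $V$ belongs to a certain residual subset of the coercive potentials of class $C^r$, where $3\le r<\infty$.
\end{enumerate}
\end{corollary}

The topology is that of \cite{JR}: perturbations are small in the uniform $C^r$ norm.

For instance, let $d=1$ and $V=\frac12u^2(1-u^2)^2$. Since junctions must be repulsive, every bistable solution going from $-1$ to $1$ splits into exactly two kinks, $-(1+e^{2\xi})^{-1/2}$ and $(1+e^{-2\xi})^{-1/2}$. Their gap is $\log(16t)+o(1)$, and the error is of exact order $1/t$. In particular the bounds of Theorem~\ref{thm:conf} are attained.

\begin{theorem}[no rate under (G) alone]\label{thm:slow}
Let $d\ge2$, and let $\epsilon(t)$ be a positive function tending to $0$ as $t\to+\infty$. There exist $V\in C^\infty(\R^d)$ satisfying \eqref{coerc} and \textup{(G)}, and a bistable solution $u$, such that for all large $t$ and every asymptotic pattern
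\[
\norm{u(t)-P_{\mathbf x(t)}}_{L^\infty}\ge\epsilon(t).
\]
\end{theorem}

\subsection{Additional questions}

The following points are not settled here.
\begin{itemize}
\item What rates can occur at a neutral junction when $V$ is analytic?
\item Are the exponents of Theorem~\ref{thm:rate} attained when $k>1$? Only the upper bounds are proved in that case.
\item How large can $x_i(t)-\sigma_it$ be for a travelling front under (G) alone?
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:prel} contains preliminaries. Theorem~\ref{thm:conf} is proved in Section~\ref{sec:conf}. Section~\ref{sec:lin} gives a linear estimate that holds whether or not the profiles are stable. It is used in Section~\ref{sec:red} to reduce \eqref{syst} to a differential system, from which Theorem~\ref{thm:rate} follows in Section~\ref{sec:proof}. Theorem~\ref{thm:slow} is proved in Section~\ref{sec:slow}, and Corollary~\ref{cor} in Section~\ref{sec:gen}.

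The letters $C$ and $\theta$ denote positive constants, respectively large and small, that may change from line to line.

\section{Preliminaries}\label{sec:prel}

\subsection{Convergence in the energy norm}

The operator $A(w,\tilde w)=\bigl(\tilde w,\alpha^{-1}(w_{xx}-w-\tilde w)\bigr)$ generates a strongly continuous group on $X$, and
\begin{equation}\label{free}
\norm{e^{tA}}\le Ce^{-\nu_0t}\qquad(t\ge0)
\end{equation}
for some $\nu_0>0$ \cite[Section~2]{GJ}. Evolution equations in $X$ are understood in the mild sense.

\begin{lemma}[convergence in $X$]\label{lem:X}
In Theorem~R, $\norm{U(t)-\bP_{\mathbf x(t)}}\to0$.
\end{lemma}

\begin{proof}
The difference $W=(w,\tilde w)=U-\bP_{\mathbf x}$ solves
\[
W'=AW-\sum_i(x_i'-\sigma_i)\partial_{y_i}\bP_{\mathbf x}+\alpha^{-1}\Bigl(0,\ w-\nabla V(u)+\sum_i\nabla V(\phi_i(\xi_i))\Bigr).
\]
Since $w\to0$ uniformly and the gaps diverge, the last two terms tend to $0$ in $X$. The claim follows from \eqref{free}.
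\end{proof}

\subsection{Tails of the profiles}\label{ss:tails}

For $m\in\cM$, the equilibrium $(m,0)$ of \eqref{profile} is hyperbolic, with stable and unstable manifolds of dimension $d$. Its linearization is diagonalizable, with eigenvalues $-c/2\pm\sqrt{\mu+c^2/4}$, where $\mu$ runs over the spectrum of $D^2V(m)$. For $V\in C^3$ we use the following standard consequences of the variation of constants formula; see \cite[Chapter~13]{CL}.

A nonconstant solution tending to $m$ at one end has the form $m+e^{r\xi}(v+O(e^{-\theta|\xi|}))$ there. Here $r$ is one of the above eigenvalues, and $v\ne0$ satisfies $D^2V(m)v=(r^2+cr)v$. The expansion may be differentiated twice. On the local stable (or unstable) manifold, the coefficient of the slowest exponential is a Lipschitz function of the solution, and the remainder after this term is uniform.

\section{Relaxation implies logarithmic confinement}\label{sec:conf}

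\subsection{Set-up}

In this section $V$ is only $C^2$, and it is normalized as in Theorem~R. Only the items of speed zero matter, so we renumber them $1,\dots,q$. Thus $V(m_i)=0$ for $0\le i\le q$.

Fix a small $\eta>0$ and put $\tilde\lambda_i=(1-\eta)\sqrt{\mu_i}$. Introduce two auxiliary points
\[
x_0=x_1-2\tilde\lambda_0^{-1}\log t,\qquad x_{q+1}=x_q+2\tilde\lambda_q^{-1}\log t .
\]
For $0\le i\le q$ put $g_i=x_{i+1}-x_i$ and $\hat x_i=(x_i+x_{i+1})/2$. Then $\hat x_i'\to0$, and $e^{-\tilde\lambda_ig_i}=t^{-2}$ for $i\in\{0,q\}$. All times are larger than a fixed large $T_0$. Set
\[
\cL(T)=\log T+\max\{|x_i(t)|:\ 1\le i\le q,\ T_0\le t\le T\}.
\]

\subsection{Smallness between two items}

The next lemma is a variant of the firewall estimates of \cite{R}. The term in $u_t$ is absorbed by the dissipation, which allows an almost optimal weight.

\begin{lemma}[time integral of the local energy]\label{lem:Q}
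Let $\psi_i=e^{-2\tilde\lambda_i|x-\hat x_i|}$ and $Q_i=\int\psi_i\,(|u-m_i|^2+|u_x|^2+|u_t|^2)\,dx$. Then, as $s\to+\infty$ and uniformly in $t\ge s$,
\[
\int_s^tQ_i\le o(1)+C\int_s^te^{-\tilde\lambda_ig_i}.
\]
\end{lemma}

\begin{proof}
Put $v=u-m_i$ and $J=\int\psi_i(\alpha v\cdot v_t+\frac12|v|^2)\,dx$. By Lemma~\ref{lem:X}, $J\to0$. Since $|\partial_t\psi_i|=o(1)\psi_i$,
\[
J'\le\int\psi_i\bigl(\alpha|v_t|^2-|v_x|^2-v\cdot\nabla V(u)+2\tilde\lambda_i|v||v_x|\bigr)dx+o(1)Q_i .
\]
For a fixed large $R$ and for $|x-\hat x_i|\le g_i/2-R$, the vector $v$ is small enough that $v\cdot\nabla V(u)\ge(1-\eta)\mu_i|v|^2$. As $\tilde\lambda_i^2<(1-\eta)\mu_i$, the quadratic form in $(|v|,|v_x|)$ is negative definite there. The rest of the line contributes $O(e^{-\tilde\lambda_ig_i})$. Hence $J'\le-C^{-1}Q_i+C(\cD+e^{-\tilde\lambda_ig_i})$. Integrating and using $\cD\in L^1$ gives the claim.
\end{proof}

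\subsection{Motion of the partial centres of mass}

Put $\bar x=\sum M_jx_j/\sum M_j$ and $Z_i=\sum_{i<j\le q}M_j(x_j-\bar x)$. Then $Z_0=Z_q=0$, and
\begin{equation}\label{gZ}
g_i=\frac{Z_i-Z_{i+1}}{M_{i+1}}+\frac{Z_i-Z_{i-1}}{M_i}\qquad(0<i<q).
\end{equation}

\begin{lemma}[increments of the centres of mass]\label{lem:Z}
As $T\to+\infty$, uniformly for $T_0\le s\le t\le T$, one has $\bar x(t)=o(\cL(T))$ and
\[
|Z_i(t)-Z_i(s)|\le o(\cL(T))+C\cL(T)\int_s^te^{-\tilde\lambda_ig_i}\qquad(0<i<q).
\]
\end{lemma}

\begin{proof}
Define
\[
\mathsf e=\tfrac\alpha2|u_t|^2+\tfrac12|u_x|^2+V(u),\qquad \mathsf h=\mathsf e-2V(u),\qquad \mathsf p=u_x\cdot u_t .
\]
In the sense of distributions, $\mathsf e_t=\mathsf p_x-|u_t|^2$ and $\alpha\mathsf p_t+\mathsf p=\mathsf h_x$. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. For $0\le i<q$ put
\[
w=x\,\chi(x-\hat x_i)\,\chi(\hat x_q-x),\qquad Y_i=\int(w\,\mathsf e-\alpha w_x\,\mathsf p)\,dx .
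\]
Then
\[
Y_i'=\int\bigl(w_t\,\mathsf e-\alpha w_{xt}\,\mathsf p+w_{xx}\,\mathsf h-w|u_t|^2\bigr)dx .
\]
The function $w$ and its derivatives are $O(\cL(t))$, and $w_t$, $w_{xt}$, $w_{xx}$ are supported within distance $1$ of $\hat x_i$ or $\hat x_q$. Therefore
\begin{equation}\label{Yprime}
|Y_i'|\le C\cL(t)\,(\cD+Q_i+Q_q).
\end{equation}

By Lemma~\ref{lem:X}, $\mathsf e(x_j+\cdot)$ converges in $L^1_{\rm loc}$ to the energy density of $\phi_j$, whose integral is $M_j$. At points of $[-\eps t,\eps t]$ far from $x_1,\dots,x_q$ one has $V(u)\ge0$, hence $|\mathsf p|\le C\mathsf e$. By \eqref{residual}, the integral of $\mathsf e$ over the points at distance more than $R$ from all the $x_j$ is arbitrarily small when $R$, and then $t$, is large. It follows that
\[
Y_i(t)=\sum_{i<j\le q}M_jx_j(t)+o(\cL(t)).
\]
Now integrate \eqref{Yprime} using Lemma~\ref{lem:Q}, noting that any bounded time interval contributes $O(1)=o(\cL(T))$. The case $i=0$ gives the bound on $\bar x$, and the other cases then give the bound on $Z_i$.
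\end{proof}

\subsection{Proof of Theorem~\ref{thm:conf}}

If $q=1$, Lemma~\ref{lem:Z} gives $x_1=o(\log t)$, as required. Let $q\ge2$, and let $\Lambda=\Lambda(T)$ be the maximum of $Z_i(t)/z_i^*$ over $0<i<q$ and $T_0\le t\le T$. Since $Z_{q-1}=M_q(x_q-\bar x)$ and $Z_1=M_1(\bar x-x_1)$,
\begin{equation}\label{sandwich}
\Lambda\beta_1\le x_1-\bar x\le x_q-\bar x\le\Lambda\beta_q\qquad\text{on }[T_0,T].
\end{equation}
In particular $\cL(T)\le C(\Lambda+\log T)$.

Suppose that $\Lambda\ge(1-\eta)^{-3}\log T$ for arbitrarily large $T$. Let the maximum be attained at $(i,t)$. For a small fixed $\eta'>0$, let $s<t$ be the last time at which $Z_i=(1-\eta')\Lambda z_i^*$. The right-hand side of \eqref{gZ} equals $\mu_i^{-1/2}$ when $Z=z^*$, and it is nonincreasing in $Z_{i\pm1}$. So, if $\eta'$ is small, $g_i\ge(1-\eta)\Lambda\mu_i^{-1/2}$ on $[s,t]$, and
\[
\int_s^te^{-\tilde\lambda_ig_i}\le Te^{-(1-\eta)^2\Lambda}=o(1).
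\]
Lemma~\ref{lem:Z} now gives $\eta'\Lambda z_i^*=o(\Lambda)$, a contradiction.

Thus $\Lambda<(1-\eta)^{-3}\log T$ for large $T$, and $\bar x=o(\log T)$. Since $\eta$ is arbitrary, the theorem follows from \eqref{sandwich}.\qed

\section{Linear estimate along a chain}\label{sec:lin}

From now on $V$ is at least $C^3$.

\subsection{Neutral modes of one profile}

Let $\phi$ be a profile of speed $c$, and put $\xi=\gamma x-ct$ and $B(\xi)=D^2V(\phi(\xi))$. The linearized equation is
\begin{equation}\label{lin}
\alpha w_{tt}+w_t-w_{xx}+B(\xi)w=0 .
\end{equation}
By exponential dichotomy \cite{Pa}, $L:H^2\to L^2$ is Fredholm of index $0$, and every bounded solution of $Lv=0$ lies in $\cN$. For $v\in\cN$, both $v$ and $e^{c\xi}v$ decay exponentially, together with their derivatives. The kernel of the adjoint of $L$ is $e^{c\xi}\cN$.

Choose a basis $v_0=\phi',v_1,\dots,v_n$ of $\cN$, orthogonal for $\ip\cdot\cdot_c$, with $v_1,\dots,v_n$ of norm one. Put $\psi_j=e^{c\xi}v_j$ and
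\[
\ell_j(w,\tilde w)=\int\bigl(\alpha\,\tilde w\cdot\psi_j+w\cdot(\psi_j+\alpha c\,\psi_j')\bigr)d\xi .
\]
Since $\psi_j''-c\psi_j'=B\psi_j$, the quantity $\ell_j(w,w_t)$ is constant along solutions of \eqref{lin}. The Wronskian $e^{c\xi}(v_l\cdot v_j'-v_l'\cdot v_j)$ is constant, hence zero. This gives
\begin{equation}\label{dual}
\ell_j(v_l,-cv_l')=\gamma^2\ip{v_j}{v_l}_c .
\end{equation}

\subsection{A Liouville theorem}

\begin{lemma}[bounded entire solutions]\label{lem:liouville}
Every bounded continuous solution of \eqref{lin} on $\R^2$ has the form $v(\xi)$ with $v\in\cN$. If $B$ is replaced by $D^2V(m)$ with $m\in\cM$, the only such solution is $0$.
\end{lemma}

\begin{proof}
By reflection we may assume $c\ge0$. Introduce the Lorentz time $\tau=\gamma t-\alpha cx$. Then $t=\gamma\tau+\alpha c\xi$ and $t^2-\alpha x^2=\tau^2-\alpha\xi^2$. The function $h=e^{c\xi/2}w$ solves
\begin{equation}\label{boost}
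\alpha h_{\tau\tau}+\gamma h_\tau+Hh=0,\qquad H=-\partial_\xi^2+c^2/4+B(\xi).
\end{equation}

We first show that $h$ decays in $\xi$. For $\mu>0$, the retarded fundamental solution of $\alpha\partial_t^2+\partial_t-\partial_x^2+\mu$ is
\[
G=\frac{e^{-t/2\alpha}}{2\sqrt\alpha}\,I_0\bigl(\varrho\sqrt{t^2-\alpha x^2}\bigr)\,\mathbf 1_{\sqrt\alpha|x|<t},\qquad \varrho^2=\frac1{4\alpha^2}-\frac\mu\alpha .
\]
The Bessel function satisfies $|I_0(z)|\le e^{|\operatorname{Re}z|}$, and $|\operatorname{Re}\varrho|<1/(2\alpha)$. On the support of $G$ one has $\sqrt\alpha|\xi|\le\tau$, and the square root is at most $\min(t,\tau)$. Hence
\[
|G|\le Ce^{-\theta t},\qquad e^{c\xi/2}|G|\le Ce^{-\theta\tau}.
\]
So $e^{a\xi}G\in L^1(\R^2)$ for $a=0$ and for all $a$ near $c/2$. After diagonalizing $D^2V(m)$, convolution with $G$ proves the second assertion.

Let $B_\pm=B(\pm\infty)$, with matrix fundamental solutions $G_\pm$. Then $w=G_\pm*((B_\pm-B)w)$. For $a$ slightly larger than $c/2$, the function $e^{a\xi}(B_+-B)$ is bounded on $\R$, and therefore so is $e^{a\xi}w$. Thus $h$ decays exponentially as $\xi\to+\infty$, uniformly in $\tau$. The same holds as $\xi\to-\infty$: if $c>0$ because $w$ is bounded, and if $c=0$ by using $G_-$.

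Consequently $\tau\mapsto h(\cdot,\tau)$ is bounded and continuous in $L^2$, where $H$ is self-adjoint. Project \eqref{boost} on the spectral subspace of a compact set not containing $0$. The result is an ordinary differential equation with bounded coefficients. It has no spectrum on the imaginary axis, because $\alpha r^2+\gamma r+\Lambda=0$ has no imaginary root for real $\Lambda\ne0$. Its only bounded entire solution is therefore $0$. Hence $h(\cdot,\tau)\in\ker H$ and $\alpha h_{\tau\tau}+\gamma h_\tau=0$, so $h$ does not depend on $\tau$.
\end{proof}

\subsection{The estimate}

Fix a chain. For $y\in\R^q$, let $\ell^y=(\ell^y_{ij})$ collect the functionals $\ell_j$ of all the profiles $\phi_i$, written in the variables $\xi_i$. Consider the equation
\begin{equation}\label{linW}
W'=A_{y(t)}W+F,\qquad A_y(w,\tilde w)=\bigl(\tilde w,\ \alpha^{-1}(w_{xx}-D^2V(P_y)w-\tilde w)\bigr),
\end{equation}
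where $y$ is $C^1$ and $F$ is continuous with values in $X$. The conservation of $\ell_j$ under \eqref{lin} and the decay of $\psi_j$ give
\begin{equation}\label{ellode}
\frac d{dt}\ell^y(W)=\ell^y(F)+O\bigl((|y'-\sigma|+e^{-\theta\min g_i})\norm W\bigr).
\end{equation}
The exponential term is absent if $q\le1$.

\begin{proposition}[two-sided estimate]\label{prop:lin}
There exist $\delta,\nu,C>0$ with the following property. Assume that, on $[0,+\infty)$, one has $|y'-\sigma|\le\delta$, all gaps exceed $1/\delta$, and $W$ is a bounded solution of \eqref{linW} with $\ell^y(W)\equiv0$. Then
\[
\norm{W(t)}\le C\Bigl(e^{-\nu t}\norm{W(0)}+\sup_{s\ge0}e^{-\nu|t-s|}\norm{F(s)}\Bigr).
\]
\end{proposition}

\begin{proof}
Suppose that the estimate fails with $\delta=\nu=1/n$ and $C=n$, for data $y_n,W_n,F_n$ and a time $t_n$. Let $s_n$ maximize $s\mapsto e^{-|s-t_n|/n}\norm{W_n(s)}$, and normalize so that $\norm{W_n(s_n)}=1$. Then
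\[
\norm{W_n(s)}\le e^{|s-s_n|/n},\qquad \norm{F_n(s)}\le\tfrac1ne^{|s-s_n|/n},\qquad\norm{W_n(0)}\le\tfrac1ne^{s_n/n}.
\]
Gr\"onwall's inequality forces $s_n\to+\infty$. Since $\norm{(A_y-A)W}\le C\norm w_{L^\infty}$, Duhamel's formula and \eqref{free} give
\[
1\le o(1)+C\int_0^{s_n}e^{-\nu_0(s_n-s)}\norm{w_n(s)}_{L^\infty}\,ds .
\]
So there are points $(x_n,s_n')$, with $s_n-s_n'$ bounded, at which $|w_n|$ is bounded away from $0$.

Translate these points to the origin. The functions $w_n$ are locally bounded in $L^\infty_tH^1_x$, and their time derivatives are locally bounded in $L^\infty_tL^2_x$. A subsequence converges locally uniformly on $\R^2$ to a bounded function $w\ne0$, and $\tilde w_n$ converges weakly to $w_t$. Along a further subsequence, one of two cases occurs.

In the first case, $|x_n-y_{n,i}(s_n')|\to\infty$ for every $i$. Then $w$ solves the equation with a constant coefficient $D^2V(m_j)$, which contradicts Lemma~\ref{lem:liouville}.

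In the second case, $x_n-y_{n,i}(s_n')$ converges for one $i$. Then a translate of $w$ solves \eqref{lin} for $\phi_i$, so it equals $v(\xi)$ with $v\in\cN$. The conditions $\ell^y_{ij}=0$ pass to the limit because the $\psi_j$ decay exponentially. By \eqref{dual}, $v=0$, again a contradiction.
\end{proof}

\begin{corollary}[control by a slowly varying source]\label{cor:slave}
Given $C_0$, there exist $\eps,C>0$ such that the following holds in the setting of Proposition~\ref{prop:lin}. If $h\ge0$ is a bounded Lipschitz function with
\[
\norm F\le\eps\norm W+C_0h,\qquad|h'|\le\tfrac\nu2h+\eps\norm W,
\]
then $\norm{W(t)}\le C\bigl(h(t)+e^{-\nu t}\norm{W(0)}\bigr)$.
\end{corollary}

\begin{proof}
Put $\bar h(t)=\sup_{s\ge0}e^{-\nu|t-s|}h(s)$, and define $\bar W$ from $\norm W$ in the same way. Proposition~\ref{prop:lin} gives $\bar W\le C(e^{-\nu t}\norm{W(0)}+\eps\bar W+C_0\bar h)$. Gr\"onwall's inequality, applied forwards and backwards from $t$, gives $\bar h\le h+2\eps\nu^{-1}\bar W$. For small $\eps$ the terms in $\bar W$ are absorbed.
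\end{proof}

\section{Reduction to a differential system}\label{sec:red}

In this section and the next, the hypotheses of Theorem~\ref{thm:rate} are in force.

\subsection{Lyapunov--Schmidt reduction for one profile}

Keep the notation of Section~\ref{sec:lin}. Choose smooth compactly supported functions $e_0,\dots,e_n$ with $\ip{e_j}{v_l}_c=\delta_{jl}$. The map
\begin{equation}\label{LSmap}
(\psi,\pi)\mapsto\Bigl(\cF_c(\psi)-\sum_{j=0}^n\pi_je_j,\ \bigl(\ip{\psi-\phi}{v_j}_c\bigr)_{0\le j\le n}\Bigr)
\end{equation}
from $(\phi+H^2)\times\R^{n+1}$ to $L^2\times\R^{n+1}$ has an invertible differential at $(\phi,0)$. For small $p\in\R^n$, let $(\phi_p,\pi(p))$ be the preimage of $(0,(0,p))$. Then
\[
\phi_p=\phi+\sum_{j\ge1}p_jv_j+O(|p|^2),\qquad \pi(p)=O(|p|^2).
\]
If $\phi$ is nondegenerate, there is no parameter $p$. Otherwise $V$ is analytic by (H1), and so is $p\mapsto(\phi_p,\pi(p))$. Outside a fixed compact set $\phi_p$ solves \eqref{profile}, so Subsection~\ref{ss:tails} applies to it uniformly in $p$.

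\begin{lemma}[reduced energy]\label{lem:LS}
The profile $\phi$ has finite order. If its order is at most $k$, there is an analytic function $f$, vanishing at $0$ together with its first two derivatives, such that near $p=0$
\begin{gather}
\pi_0=O(|p||\nabla f|),\qquad \pi_j=-\gamma^2\partial_jf+O(|p||\nabla f|)\quad(j\ge1),\label{pi}\\
|f|\le C|p||\nabla f|,\qquad|p|^k\le C|\nabla f|.\label{loj}
\end{gather}
\end{lemma}

\begin{proof}
The zeros of $\pi$ give profiles of speed $c$, and no two of them are translates of each other. By (G3), the zero set of $\pi$ contains no arc. By the curve selection lemma, $0$ is then an isolated zero. \L ojasiewicz's inequality \cite{L} gives $|p|^k\le C|\pi(p)|$ for some $k\ge1$.

This inequality is equivalent to \eqref{order}. In one direction, take $\psi=\phi_p$. In the other, translate $\psi$ so that $\ip{\psi-\phi}{v_0}_c=0$, and put $p_j=\ip{\psi-\phi}{v_j}_c$. Since \eqref{LSmap} has a Lipschitz inverse, $\norm{\psi-\phi_p}_{H^2}+|\pi(p)|\le C\norm{\cF_c(\psi)}_{L^2}$.

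Let $m$ be the limit of $\phi$ at $+\infty$ if $c\ge0$, and at $-\infty$ otherwise. Set
\[
E(p)=\int e^{c\xi}\Bigl(\frac12|\phi_p'|^2+V(\phi_p)-V(m)\Bigr)d\xi,\qquad f=\gamma^{-2}\bigl(E-E(0)\bigr).
\]
Integration by parts gives
\[
\ip{\cF_c(\phi_p)}{\partial_{p_j}\phi_p}_c=-\partial_jE,\qquad\ip{\cF_c(\phi_p)}{\phi_p'}_c=cE .
\]
Since $\cF_c(\phi_p)=\sum\pi_je_j$, the first identity shows that $f$ is analytic and that $\pi_j=-\gamma^2\partial_jf+O(|p||\pi|)$. The second shows that $cE(0)=0$ and $\pi_0=c\gamma^2f+O(|p||\pi|)$. The first inequality in \eqref{loj} holds for every analytic germ vanishing at $0$ \cite{BL}. Together these give \eqref{pi}, and then the second inequality in \eqref{loj}.
\end{proof}

For the whole chain, write $p=(p_1,\dots,p_q)$, where $p_i$ now denotes the parameter of $\phi_i$, and put $f(p)=\sum_if_i(p_i)$. The inequalities \eqref{loj} hold for this sum. Define $P_{y,p}$ and $\bP_{y,p}$ like $P_y$ and $\bP_y$, with $\phi_{i,p_i}$ in place of $\phi_i$.

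\subsection{Interaction between neighbours}

At a nonresonant junction, choose $\lambda_i>0$ smaller than a quarter of the slowest decay rates (in the variable $x$) at $m_i$ for the speeds $c_i$ and $c_{i+1}$. Require also that $\lambda_i(\sigma_{i+1}-\sigma_i)\le\nu/4$, with $\nu$ as in Proposition~\ref{prop:lin}. Put
\[
\rho=\sum_{0<i<q}e^{-\lambda_ig_i},\qquad z_i=\kappa_ie^{-\lambda_ig_i}\ \text{ at resonant junctions},
\]
and $z_i=0$ for all other $i\in\{0,\dots,q\}$. Define the linear map $\sK$ by
\[
M_i(\sK z)_i=\mathbf 1_{c_i\le0}\,z_{i-1}-\mathbf 1_{c_i\ge0}\,z_i .
\]
By \eqref{beta}, $\sK z^*=\beta$.

\begin{lemma}[interaction]\label{lem:int}
Let $R=\sum_i\nabla V(\phi_{i,p_i}(\xi_i))-\nabla V(P_{y,p})$. If the gaps are large and $p$ is small, then $\norm R_{L^\infty}\le C\rho$ and
\[
\int e^{c_i\xi_i}R\cdot\phi_i'(\xi_i)\,d\xi_i=-\gamma_i^3M_i(\sK z)_i+O\bigl((\rho^\theta+|p|)\rho\bigr).
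\]
\end{lemma}

\begin{proof}
On $[y_i,y_{i+1}]$, every profile other than the $i$th and the $(i+1)$th is within $C\rho$ of its limit. Let $v$ and $w$ be the deviations of these two from $m_i$. Then
\[
|\nabla V(m_i+v+w)-\nabla V(m_i+v)-\nabla V(m_i+w)|\le C|v||w|\le Ce^{-\lambda_ig_i}.
\]
On the two unbounded intervals, all profiles but one are within $C\rho$ of their limits. This proves the first bound.

Fix $i$, and drop the index from $c$, $\gamma$ and $\xi$. Since $e^{c\xi}\phi_i'$ decays exponentially, we may restrict the integral to the window $|\xi|\le\eps\log(1/\rho)$, at a cost $O(\rho^{1+\theta})$. Every gap is at least $C^{-1}\log(1/\rho)$. So, for a small fixed $\eps$, the window covers less than half of each adjacent gap. On the window, non-adjacent profiles and nonresonant neighbours are within $O(\rho^{1+\theta})$ of their limits. Up to the same error, resonant neighbours deviate from their limits by
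\[
T_+=(b_i+O(|p|))\,e^{(\omega_i-c/2)(\xi-\gamma g_i)},\qquad
T_-=(a_{i-1}+O(|p|))\,e^{-(\omega_{i-1}+c/2)(\xi+\gamma g_{i-1})}.
\]
Put $T_\pm=0$ when the corresponding junction is absent or nonresonant. Since $|T_\pm|\le C\rho^{1-C\eps}$, Taylor's formula gives, on the window,
\begin{equation}\label{Rexp}
R=\bigl(D^2V(m_i)-D^2V(\phi_{i,p_i})\bigr)T_++\bigl(D^2V(m_{i-1})-D^2V(\phi_{i,p_i})\bigr)T_-+O(\rho^{1+\theta}).
\end{equation}
After multiplication by $e^{c\xi}\phi_i'$, the two main terms are $O(\rho e^{-\theta|\xi|})$ on $\R$, and they change by $O(|p|\rho e^{-\theta|\xi|})$ when $p$ is replaced by $0$. We may therefore take $p=0$ and integrate over $\R$.

Now $T_+''+cT_+'=D^2V(m_i)T_+$ and $L\phi_i'=0$. Hence
\[
e^{c\xi}\bigl(D^2V(m_i)-D^2V(\phi_i)\bigr)T_+\cdot\phi_i'=\bigl[e^{c\xi}(T_+'\cdot\phi_i'-T_+\cdot\phi_i'')\bigr]',
\]
and similarly for $T_-$. Evaluating the brackets at $\pm\infty$, the two integrals are
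\[
-\omega_i(2\omega_i+c)\,a_i\cdot b_i\;e^{-\gamma(\omega_i-c/2)g_i}
\quad\text{and}\quad
\omega_{i-1}(2\omega_{i-1}-c)\,a_{i-1}\cdot b_{i-1}\;e^{-\gamma(\omega_{i-1}+c/2)g_{i-1}}.
\]
The first equals $\gamma^3z_i$ if $c\ge0$, and is $O(\rho^{1+\theta})$ if $c<0$. The second equals $-\gamma^3z_{i-1}$ if $c\le0$, and is $O(\rho^{1+\theta})$ if $c>0$.
\end{proof}

\subsection{Modulation}

\begin{proposition}[reduced system]\label{prop:red}
There exist $\nu_1>0$ and $C^1$ functions $y$ and $p$, with $y-\mathbf x\to0$ and $p\to0$, such that the following holds. With $S=|z|+|\nabla f(p)|+e^{-\nu_1t}$, for large $t$,
\begin{align}
\norm{U-\bP_{y,p}}&\le CS,\label{redW}\\
|y'-\sigma-\sK z|&\le CS^{1+\theta},\label{redy}\\
|p'+\nabla f(p)|&\le C(|z|+e^{-\nu_1t}+S^{1+\theta}).\label{redp}
\end{align}
\end{proposition}

\begin{proof}
At $p=0$, the derivative of $\bP_{y,p}$ with respect to $y_i$ is $-\gamma_i(v_0,-c_iv_0')$. Its derivative with respect to the $j$th component $p_{ij}$ of $p_i$ is $(v_j,-c_iv_j')$. Here the $v_j$ are those of $\phi_i$. By \eqref{dual}, Lemma~\ref{lem:X} and the implicit function theorem, for large $t$ there is a unique $(y,p)$ near $(\mathbf x,0)$ such that $W=U-\bP_{y,p}$ satisfies $\ell^y(W)=0$. Moreover $y-\mathbf x$, $p$ and $W$ tend to $0$. The functions $y$ and $p$ are $C^1$ because $(t,y)\mapsto\ell^y(U(t))$ is.

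The function $W$ solves \eqref{linW} with
\begin{equation}\label{F}
F=-(y'-\sigma)\cdot\partial_y\bP_{y,p}-p'\cdot\partial_p\bP_{y,p}+\alpha^{-1}\Bigl(0,\ \sum_i\cF_{c_i}(\phi_{i,p_i})+R+O\bigl((|p|+|w|)|w|\bigr)\Bigr).
\end{equation}
Put $h=\rho+|\nabla f(p)|$ and $\vartheta=\rho^\theta+|p|+\norm W$, so that $\vartheta\to0$. Insert \eqref{F} in \eqref{ellode}, whose left-hand side vanishes. This is a linear system for $(y'-\sigma,p')$. By \eqref{dual}, its matrix is a fixed invertible diagonal matrix up to $O(\vartheta)$. Using Lemma~\ref{lem:int} we obtain
\begin{align*}
\gamma_i^3M_i\bigl(y_i'-\sigma_i-(\sK z)_i\bigr)&=-\pi_{i0}+O\bigl(\vartheta(h+\norm W)\bigr),\\
\gamma_i^2p_{ij}'&=\pi_{ij}+O\bigl(\rho+\vartheta(h+\norm W)\bigr).
\end{align*}
By \eqref{pi}, this becomes
\begin{equation}\label{mod}
y'-\sigma-\sK z=O\bigl(\vartheta(h+\norm W)\bigr),\qquad p'+\nabla f=O\bigl(\rho+\vartheta(h+\norm W)\bigr).
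\end{equation}

It follows that $y'\to\sigma$ and $\norm F\le Ch+o(1)\norm W$. Next, $|\rho'|\le(\nu/4+o(1))\rho$ and $D^2f(p)\to0$, so $|h'|\le\frac\nu2h+o(1)\norm W$. Corollary~\ref{cor:slave}, applied from a large time on, gives $\norm W\le C(h+e^{-\nu t})$.

Nonresonant gaps grow linearly. So (H2) gives $\rho\le C(|z|+e^{-\nu_1t})$ for some $\nu_1\in(0,\nu]$, and \eqref{redW} follows. Finally $\vartheta\le CS^\theta$ by \eqref{loj}, and \eqref{mod} yields \eqref{redy} and \eqref{redp}.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}\label{sec:proof}

\subsection{A Lyapunov function}

For resonant $i$, put $(\sA z)_i=(\sK z)_{i+1}-(\sK z)_i$, so that $g_i'=(\sA z)_i+O(S^{1+\theta})$. Let $D_i$ be $1$, $1/M_i$ or $1/M_{i+1}$, according as the speed at the junction is zero, positive or negative. The contribution of one group to $\sum D_iz_i(\sA z)_i$ is
\[
\sum_i\frac{(z_i-z_{i-1})^2}{M_i}\quad\text{if }c=0,\qquad
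\frac12\sum_i(D_iz_i-D_{i-1}z_{i-1})^2\quad\text{if }c\ne0,
\]
where $i$ runs over the group and $z$ vanishes at both of its ends. Hence
\begin{equation}\label{pos}
\sum D_iz_i(\sA z)_i\ge C^{-1}|z|^2 .
\end{equation}

\begin{lemma}[integrability of the remainder]\label{lem:r}
The function $r=y'-\sigma-\sK z$ satisfies $\int_t^\infty|r|\le Ct^{-\theta}$.
\end{lemma}

\begin{proof}
Let $\Lambda=\sum D_iz_i/\lambda_i+\eps f(p)+e^{-2\nu_1t}$. Since $z_i'=-\lambda_iz_ig_i'$, Proposition~\ref{prop:red} and \eqref{pos} give
\[
\Lambda'\le-C^{-1}|z|^2-\eps|\nabla f|^2-2\nu_1e^{-2\nu_1t}+C\eps|\nabla f|(|z|+e^{-\nu_1t})+CS^{2+\theta}.
\]
For a small fixed $\eps$ and large $t$, this is at most $-C^{-1}S^2$. As $\Lambda\to0$, it follows that $\Lambda>0$. By \eqref{loj}, $\Lambda\le CS$. Thus $\Lambda'\le-C^{-1}\Lambda^2$, so $\Lambda\le C/t$ and $\int_t^\infty S^2\le C/t$. H\"older's inequality gives $\int_t^{2t}S^{1+\theta}\le Ct^{-\theta}$, and we sum over dyadic intervals.
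\end{proof}

\subsection{Positions}

Let $i$ be a resonant junction. Let $i_-$ and $i_+$ be the extreme indices of its group, and let $\hat y$ be the mean of the positions in the group with weights $M_j$. Consider the quantity
\[
M_i(y_{i_+}-y_i)\ \text{ if }c>0,\qquad M_{i+1}(y_{i+1}-y_{i_-})\ \text{ if }c<0,\qquad\sum_{i<j\le i_+}M_j(y_j-\hat y)\ \text{ if }c=0 .
\]
It is a positive combination of gaps, so it tends to $+\infty$. Its derivative is $z_i+O(|r|)$, and $z_i$ has the sign of $\kappa_i$. By Lemma~\ref{lem:r}, $\kappa_i>0$.

We can now put
\[
s_i=\log\frac{tz_i}{z_i^*},\qquad\zeta=tz-z^*,\qquad\Phi=\sum\frac{D_iz_i^*}{\lambda_i}\,(e^{s_i}-1-s_i).
\]
The function $\Phi$ is the usual Lyapunov function for Lotka--Volterra systems. Since $(\sA z^*)_i=1/\lambda_i$, one has $s_i'=-\lambda_i(\sA\zeta)_i/t+O(|r|)$. By \eqref{pos},
\[
\Phi'\le-C^{-1}|\zeta|^2/t+C|\zeta||r| .
\]
As $|\zeta|\le C(1+\Phi)$ and $r\in L^1$, the function $\Phi$ is bounded. So the $s_i$ are bounded, and $\Phi$ is comparable to $|\zeta|^2$. Hence $(\sqrt\Phi)'\le-\theta\sqrt\Phi/t+C|r|$ almost everywhere, and Lemma~\ref{lem:r} gives $|\zeta|\le Ct^{-\theta}$ after decreasing $\theta$.

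Integrating $y'=\sigma+\beta/t+\sK\zeta/t+r$ gives the expansion of $y$. The limit $t\kappa_ie^{-\lambda_ig_i}\to z_i^*$ gives the value of $\bar y_{i+1}-\bar y_i$. If there is no resonant junction and $k=1$, then $S=e^{-\nu_1t}$, and all remainders are exponentially small. This proves conclusion~2.

\subsection{Upper bounds}

We now know that $|z|\le C/t$. If all profiles are nondegenerate, conclusion~1 follows from \eqref{redW}. Otherwise $k>1$. Let $a=1/k$ if some junction is resonant, and $a=1/(k-1)$ if not. In both cases $a(k-1)\le1$ and $|z|+e^{-\nu_1t}\le Ct^{-ak}$. By \eqref{redp}, there is $C_1$ such that, for large $t$,
\begin{equation}\label{descent}
|\nabla f|\ge C_1t^{-ak}\quad\Longrightarrow\quad\frac d{dt}f(p)\le-\frac12|\nabla f|^2\le-\frac13|\nabla f||p'| .
\end{equation}
By \eqref{loj}, $|f|^{k/(k+1)}\le C|\nabla f|$. So, if $C_2$ is large, the inequality $|f|\ge C_2t^{-a(k+1)}$ implies the hypothesis of \eqref{descent}, and then
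\[
\frac d{dt}f(p)\le-C^{-1}|f|^{2k/(k+1)}\le-\frac{a(k+1)}t\,|f| .
\]
If $f\le-C_2t^{-a(k+1)}$ at some large time, then $f$ decreases from that time on, which contradicts $f\to0$. While $f\ge C_2t^{-a(k+1)}$, the function $t^{a(k+1)}f$ does not increase. Hence $|f|\le Ct^{-a(k+1)}$.

Suppose that $\varrho=|p(t)|$ exceeds a large multiple of $t^{-a}$. Until $|p|$ first reaches $\varrho/2$, we have $|\nabla f|\ge C^{-1}\varrho^k$, and \eqref{descent} applies. So $f$ drops by at least $C^{-1}\varrho^{k+1}$ after time $t$. Comparing with the bound on $|f|$ gives $|p(t)|\le Ct^{-a}$. Finally,
\[
\norm{U-\bP_y}\le C(S+|p|)\le Ct^{-a},
\]
which is conclusion~1.

\subsection{Lower bound}

Let $k=1$. Choose a group with at least two items, of speed zero if there is one. By reflection, assume that its speed $c$ is nonnegative. Let $i$ be its first index, so that $\beta_i<0$, and write $\phi=\phi_i$.

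Suppose that $t_n\norm{u(t_n)-P_{\tilde{\mathbf x}(t_n)}}_{L^\infty}\to0$ for some sequence $t_n\to+\infty$. Since $\norm{W(t)}\le C/t$, the functions $P_{\tilde{\mathbf x}(t_n)}$ and $P_{y(t_n)}$ differ by $O(1/t_n)$. The profiles are nonconstant and far apart, so $\tilde{\mathbf x}(t_n)-y(t_n)=O(1/t_n)$. Along a subsequence, $t_nw(y_i(t_n)+x,t_n+t)$ converges locally uniformly to a bounded function $\bar w$ on $\R^2$, and $\bar w(\cdot,0)$ is a multiple of $\phi'(\gamma x)$.

We have $t(y_i'-\sigma_i)\to\beta_i$ and $te^{-\lambda_ig_i}\to z_i^*/\kappa_i$. By \eqref{F} and \eqref{Rexp}, $\bar w$ solves \eqref{lin} with the right-hand side
\begin{equation}\label{forcing}
\beta_i\gamma\,(\phi'-2\alpha c\,\phi'')+\frac{z_i^*}{\kappa_i}\bigl(\mu_i-B(\xi)\bigr)b_i\,e^{r_+\xi},\qquad r_+=\omega_i-c/2 .
\end{equation}
This depends on $\xi$ only. By Lemma~\ref{lem:liouville}, the difference $\bar w(x+\sigma_is,t+s)-\bar w(x,t)$ is a function of $\xi$ for each $s$. It is then additive in $s$ and bounded, so it vanishes. Thus $\bar w$ is a multiple of $\phi'(\xi)$, and \eqref{forcing} vanishes identically.

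As $\xi\to-\infty$, write $\phi=m_{i-1}+e^{r_-\xi}(v+o(1))$. Here $v\ne0$ is an eigenvector of $D^2V(m_{i-1})$ for the eigenvalue $\mu_-=r_-^2+cr_-$. Taking the scalar product of \eqref{forcing} with $v$ gives
\[
\beta_i\gamma\,r_-(1-2\alpha cr_-)|v|^2e^{r_-\xi}+\frac{z_i^*}{\kappa_i}(\mu_i-\mu_-)(v\cdot b_i)\,e^{r_+\xi}=o(e^{r_-\xi}).
\]
If $r_+=r_-$, then $\mu_i=\mu_-$ and the second term vanishes. If $r_+\ne r_-$, the two exponentials cannot cancel. In either case $2\alpha cr_-=1$. This is impossible if $c=0$, and otherwise it singles out one value of $\alpha$. The proof of Theorem~\ref{thm:rate} is complete.\qed

\section{Flatness implies slow convergence}\label{sec:slow}

This section proves Theorem~\ref{thm:slow}. We may take $d=2$, since for larger $d$ one adds $\frac12\sum_{j>2}u_j^2$ to the potential. We start from a potential of Bogomolny type, which has a continuum of kinks. We then destroy all these kinks but one (and its mirror image) by a flat perturbation.

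\subsection{The potential}

After increasing $\epsilon$, we may assume that it is continuous and strictly decreasing. Let $\mathcal T$ be its inverse function. Choose a smooth even function $g$, vanishing to infinite order at $0$, such that $g'(r)/r$ is positive and strictly increasing for $r>0$, and
\begin{equation}\label{flat}
g'(1/2)\ge4,\qquad g'(r)\le r^2/\mathcal T(r^2)\quad\text{for small }r>0 .
\end{equation}
Choose a smooth function $N$, equal to $(1+s)^4$ on $[0,1]$ and constant on $[2,+\infty)$, with $0\le N'/N\le4/(1+s)$. Identify $u$ with $u_1+iu_2$, and put $s=|u|^2$ and $\Delta=|1-u^2|^2=(s-1)^2+4u_2^2$. Define
\[
V_0=\frac{\Delta}{2N(s)},\qquad V=e^{g(u_2)}V_0 .
\]
Then $V\ge0$, and its only zeros are the nondegenerate minimum points $\pm1$. A computation gives
\begin{equation}\label{radial}
u\cdot\nabla\log V=2+\frac{2(s^2-1)}\Delta-\frac{2sN'}N+u_2g'(u_2).
\end{equation}
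This is at least $2$ for $s\ge2$, so \eqref{coerc} holds.

\begin{lemma}[verification of the generic hypotheses]\label{lem:G}
The potential $V$ satisfies \textup{(G)}. Up to translation, its only profiles are the two standing kinks running along the segment $[-1,1]$.
\end{lemma}

\begin{proof}
\emph{Critical points.} The angular derivative of $\log V$ is $u_1(8u_2/\Delta+g'(u_2))$. So critical points lie on the axes. On the axis $u_2=0$, the derivative of $\log V$ with respect to $s$ is $2/(s-1)-N'/N$, which does not vanish. This leaves only $0$ and $\pm1$. On the axis $u_1=0$,
\[
\partial_2\log V=u_2\Bigl(\frac4{1+s}-\frac{2N'}N+\frac{g'(u_2)}{u_2}\Bigr).
\]
The bracket is positive for $|u_2|\ge1/2$, and strictly increasing in $|u_2|$ below that value. So this axis carries three critical points, all with $|u_2|<1/2$. At each of them $\partial_1^2\log V=4(s-1)/\Delta-8/(1+s)<0$. Thus $\cM=\{\pm1\}$, and (G4) and (G5) hold.

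\emph{Travelling waves.} Let $c>0$, and let $\phi$ be a bounded nonconstant solution of \eqref{profile} tending to $\pm1$ at $+\infty$. The function $\mathsf h=\frac12|\phi'|^2-V(\phi)$ is bounded, tends to $0$ at $+\infty$, and satisfies $\mathsf h'=-c|\phi'|^2\le-2c\,\mathsf h$. So it is positive somewhere and grows exponentially towards $-\infty$, a contradiction. Hence (G1) and (G2) hold trivially.

\emph{Stationary profiles.} Along a stationary profile $u$ one has $|u'|^2=2V$, so $s''/2=V\,(2+u\cdot\nabla\log V)$. We claim that this is positive when $s>1$. For $s\ge2$ this was seen above. For $1<s<2$, formula \eqref{radial} bounds the bracket from below by
\[
\frac{2(s^2-1)}\Delta-\frac{4(s-1)}{s+1}+u_2g'(u_2).
\]
If $|u_2|<1/2$, then $\Delta<2$ and the first term exceeds the second. If $|u_2|\ge1/2$, the last term is at least $2$, while the second is less than $4/3$. This proves the claim. So $s$ has no maximum above $1$, and the profile stays in the closed unit disc.

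Let $\Xi=(2u_1u_2,\ 1-u_1^2+u_2^2)$. The symmetric part of $D\Xi$ is $2u_2$ times the identity. Moreover $\Xi\cdot\nabla s=2u_2(1+s)$ and $\Xi\cdot\nabla\Delta=4u_2\Delta$, so $\Xi\cdot\nabla\log V_0=-4u_2$ in the disc. Hence $J=\Xi(u)\cdot u'$ satisfies
\[
J'=4u_2V+\Xi\cdot\nabla V=(1-u_1^2+u_2^2)\,g'(u_2)\,V .
\]
Also $J\to0$ at $\pm\infty$, and $J=(1-u_1^2)u_2'$ where $u_2=0$. On a maximal interval where $u_2>0$, the function $J$ would increase strictly from a nonnegative value to a nonpositive one, which is impossible. By symmetry $u_2\equiv0$. The remaining scalar equation has only the two kinks as profiles, and (G3) follows.
\end{proof}

\subsection{The solution}

Let $\Psi=u_1/(1+s)$, so that $\nabla\Psi=(1-u^2)/(1+s)^2$. Then $V_0\ge\frac12|\nabla\Psi|^2$, with equality in the unit disc. For small real $p$, let $\varphi_p$ solve $\varphi'=\nabla\Psi(\varphi)$ with $\varphi(0)=ip$. It runs from $-1$ to $1$ along a circular arc on which $|u_2|\le|p|$. It is a stationary profile for $V_0$, with energy $\Psi(1)-\Psi(-1)=1$.

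The kink $\varphi_0$ is also a profile for $V$, and $D^2V=D^2V_0$ along it. The operator $H=-\partial_x^2+D^2V(\varphi_0)$ is diagonal. Its two components have the positive zero modes given by $\varphi_0'$ and $\partial_p\varphi_p|_{p=0}$. So $H\ge0$, these two functions span $\cN$, and the rest of the spectrum is bounded away from $0$.

Let $U$ be the solution of \eqref{syst} with initial condition $(\varphi_{p_0},0)$, where $p_0>0$ is small. It has finite, nonincreasing energy, and it is bistable. As long as it stays near the translates of $\var\phi_0$, write
\[
U=(\varphi_p(\cdot-y),0)+W,\qquad\ell^y(W)=0 .
\]
The constraint bounds the component of $w$ along $\cN$ by $C\norm{\tilde w}_{L^2}$. Expanding the energy associated with $V_0$ to second order therefore gives
\[
C^{-1}\norm W_{H^1\times L^2}^2+\int(V-V_0)(u)\,dx\le\int(V-V_0)(\varphi_{p_0})\,dx .
\]
The right-hand side tends to $0$ with $p_0$. Fix a small $p_1>0$. If $|p|=p_1$ and $\norm W\ll p_1$, the integral on the left is bounded below by a positive number depending only on $p_1$. So, for $p_0$ small enough, the decomposition holds for all $t\ge0$, and $|p|+\norm W$ stays as small as we wish.

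The function $W$ solves \eqref{linW} for the chain reduced to $\varphi_0$, with
\[
F=\bigl(y'\varphi_p'-p'\partial_p\varphi_p,\ \alpha^{-1}F_2\bigr),\qquad F_2=\nabla V_0(\varphi_p)+D^2V_0(\varphi_0)w-\nabla V(u).
\]
Put $h=g'(|p|)$. Since $|\nabla(V-V_0)|\le Cg'(|u_2|)$ near the segment and $g''(0)=0$,
\[
\norm{F_2}_{L^\infty}\le Ch+\eps\norm W,
\]
where $\eps$ is as small as we wish. By \eqref{ellode} and \eqref{dual}, $|y'|+|p'|\le C\norm{F_2}_{L^\infty}$. Also $|h'|\le\eps|p'|$. Since $W(0)=0$, Corollary~\ref{cor:slave} gives
\[
\norm W+|p'|\le Cg'(|p|)\qquad\text{for all }t\ge0 .
\]
In particular $p$ never vanishes, and $\norm{u_2(t)}_{L^\infty}\ge p(t)/2$.

Suppose that $a=p(t)$ is small. Before time $t$, the function $p$ has crossed $[a,2a]$ at a speed at most $Cg'(2a)$. By \eqref{flat},
\[
t\ge\frac{\mathcal T(4a^2)}{4Ca}\ge\mathcal T(a/2),
\]
that is, $\epsilon(t)\le p(t)/2$. If $p(t)$ is not small, the same inequality is obvious for large $t$. By Lemma~\ref{lem:G}, the second component of every asymptotic pattern vanishes. This proves Theorem~\ref{thm:slow}.\qed

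\section{Nondegeneracy of the profiles for scalar and generic potentials}\label{sec:gen}

It remains to prove Corollary~\ref{cor}. If $d=1$, the Wronskian shows that $\dim\cN=1$, and the tails are nonzero numbers by Subsection~\ref{ss:tails}. So (H1) and (H2) hold, with $k=1$.

For any $d$, Joly and Risler \cite[Corollary~1.1, Theorems~1.7 and~1.8]{JR} prove that a generic potential satisfies (G) and has the following properties.
\begin{itemize}
\item Bistable travelling fronts and asymmetric standing pulses are transverse, and there is no standing front. Thus the tangent spaces of the stable and unstable manifolds meet along a line, and these profiles are nondegenerate.
\item Symmetric standing pulses are elementary. When such a pulse is centred so as to be even, this means that $\cN$ contains no nonzero even function.
\item The least eigenvalue of $D^2V$ at each minimum point is simple, and profiles reach their limits tangentially to its eigenspace. This gives (H2).
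\end{itemize}
Only the odd elements of $\cN$ for symmetric pulses remain to be treated.

\begin{lemma}[symmetric pulses]
For a generic potential, every even stationary profile is nondegenerate.
\end{lemma}

\begin{proof}
For an integer $n\ge1$, let $\mathcal K_n(V)$ be the set of even stationary profiles $\phi$, with limit $m$, such that
\[
|\phi|\le n,\qquad D^2V(m)\ge1/n,\qquad|\phi(0)-m|\ge1/n,\qquad|\phi(\xi)-m|\le ne^{-|\xi|/n}.
\]
Every even stationary profile lies in some $\mathcal K_n(V)$. If $V_j\to V$ and $\phi_j\in\mathcal K_n(V_j)$, then along a subsequence $m_j\to m$ and $\phi_j-m_j\to\phi-m$ in $H^2$, with $\phi\in\mathcal K_n(V)$. Since $\dim\cN$ is upper semicontinuous, the set $\mathcal O_n$ of potentials for which every element of $\mathcal K_n$ is nondegenerate is open. It suffices to show that $\mathcal O_n$ is dense.

Start from a potential $V$ with the properties listed above. For $\phi\in\mathcal K_n(V)$, the operator $L$ is invertible on even functions. By the implicit function theorem and compactness, $\mathcal K_n(V)$ is finite. Moreover, for $V'$ near $V$, the set $\mathcal K_n(V')$ is contained in the set of the unique continuations of these pulses. Nondegeneracy is an open condition, so it is enough to make one pulse $\phi$ nondegenerate by an arbitrarily small perturbation, and then to repeat.

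The pulse never takes the value $m$, and $|\phi-m|$ is eventually strictly decreasing. So there is a small ball near $m$ that meets the image of $\phi$ along a single arc. In suitable coordinates this arc is a graph $u_\perp=\Gamma(u_1)$. Let $\chi\ge0$ be a smooth function supported in the ball and positive somewhere on the arc. Put $Q=\chi\,|u_\perp-\Gamma(u_1)|^2$.

Then $\phi$ is still a profile for $V+\eps Q$, and $L$ becomes $L-\eps D^2Q(\phi)$. Here $D^2Q(\phi)\ge0$ and $D^2Q(\phi)\phi'=0$. Suppose that $v\in\cN$ and $\int v\cdot D^2Q(\phi)v=0$. Then $v=a(\xi)\phi'$ on an interval. The vanishing Wronskian gives $a'|\phi'|^2=0$ there, so $v\in\R\phi'$. The perturbation is thus definite on the orthogonal complement of $\phi'$ in $\cN$. By first-order perturbation theory, the kernel reduces to $\R\phi'$ for small $\eps>0$.
\end{proof}

Corollary~\ref{cor} now follows from Theorem~\ref{thm:rate}.

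\begin{thebibliography}{99}

\bibitem{BOS} F. Bethuel, G. Orlandi, D. Smets, Slow motion for gradient systems with equal depth multiple-well potentials, \emph{J. Differential Equations} 250 (2011).

\bibitem{BL} J. Bochnak, S. \L ojasiewicz, A converse of the Kuiper--Kuo theorem, in \emph{Proceedings of Liverpool Singularities Symposium I}, Lecture Notes in Math. 192, Springer, 1971.

\bibitem{CP} J. Carr, R. L. Pego, Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$, \emph{Comm. Pure Appl. Math.} 42 (1989).

\bibitem{CL} E. A. Coddington, N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{CMY} R. C\^ote, Y. Martel, X. Yuan, Long-time asymptotics of the one-dimensional damped nonlinear Klein--Gordon equation, \emph{Arch. Ration. Mech. Anal.} 239 (2021); arXiv:2002.01826.

\bibitem{CZ} R. C\^ote, H. Zaag, Construction of a multisoliton blowup solution to the semilinear wave equation in one space dimension, \emph{Comm. Pure Appl. Math.} 66 (2013).

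\bibitem{Ei} S.-I. Ei, The motion of weakly interacting pulses in reaction-diffusion systems, \emph{J. Dynam. Differential Equations} 14 (2002).

\bibitem{FM} P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Ration. Mech. Anal.} 65 (1977).

\bibitem{FLM} R. Folino, C. Lattanzio, C. Mascia, Metastable dynamics for hyperbolic variations of the Allen--Cahn equation, arXiv:1607.06796.

\bibitem{GJ} Th. Gallay, R. Joly, Global stability of travelling fronts for a damped wave equation with bistable nonlinearity, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009); arXiv:0710.0794.

\bibitem{HJ} A. Haraux, M. A. Jendoubi, \emph{The Convergence Problem for Dissipative Autonomous Systems}, Springer, 2015; arXiv:1502.06841.

\bibitem{JR} R. Joly, E. Risler, Generic transversality of travelling fronts, standing fronts, and standing pulses for parabolic gradient systems, arXiv:2301.02095.

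\bibitem{L} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{MM} Y. Martel, F. Merle, A Liouville theorem for the critical generalized Korteweg--de Vries equation, \emph{J. Math. Pures Appl.} 79 (2000).

\bibitem{MZ} F. Merle, H. Zaag, Existence and classification of characteristic points at blow-up for a semilinear wave equation in one space dimension, \emph{Amer. J. Math.} 134 (2012).

\bibitem{Pa} K. J. Palmer, Exponential dichotomies and transversal homoclinic points, \emph{J. Differential Equations} 55 (1984).

\bibitem{R2} E. Risler, Global behaviour of bistable solutions for gradient systems in one unbounded spatial dimension, arXiv:1604.02002.

\bibitem{R} E. Risler, Global behaviour of bistable solutions for hyperbolic gradient systems in one unbounded spatial dimension, arXiv:1703.01221.

\bibitem{S} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983).

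\bibitem{W} J. D. Wright, Separating dissipative pulses: the exit manifold, \emph{J. Dynam. Differential Equations} 21 (2009).

\end{thebibliography}
\end{document}
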